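\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of quasi-isometric co-Hopficity]{A short proof of quasi-isometric co-Hopficity for non-uniform rank-one lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kapovich and Lukyanenko that a non-uniform lattice acting on a rank-one symmetric space $\ne\Hyp^2_\R$ is quasi-isometrically co-Hopf. A quasi-isometric embedding induces a non-constant continuous map of the sphere at infinity with only countably many multiple values, and every such map is onto.
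\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{co-Hopf} when all of its injective endomorphisms are automorphisms. For instance, Sela~\cite{Sela} showed that among torsion-free non-elementary hyperbolic groups this property characterizes the freely indecomposable ones. Kapovich and Lukyanenko~\cite{KL} studied a large-scale version of it, which is the subject of this note.

Let $\lambda\ge1$. A map $f:Y\to Y'$ of metric spaces is a \emph{$\lambda$-quasi-isometric embedding} if
\[
\lambda^{-1}d_Y(x_1,x_2)-\lambda\le d_{Y'}(f(x_1),f(x_2))\le\lambda\, d_Y(x_1,x_2)+\lambda
\]
for all $x_1,x_2\in Y$. When $Y$ is an interval, we call $f$ a \emph{$\lambda$-quasi-geodesic}. The map is \emph{coarsely surjective} if some bounded neighborhood of its image is all of $Y'$. A space, or a finitely generated group with a word metric, is \emph{quasi-isometrically co-Hopf} if its quasi-isometric self-embeddings are all coarsely surjective. This property is invariant under quasi-isometry.

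\begin{example}
The endomorphism $a\mapsto a^2$, $b\mapsto b^2$ of the free group $F(a,b)$ is a quasi-isometric embedding whose image has infinite index. Non-uniform lattices acting on $\Hyp^2_\R$ are quasi-isometric to $F(a,b)$, so none of them is quasi-isometrically co-Hopf.
\end{example}

\begin{example}\label{ex:uniform}
A quasi-isometric self-embedding of a uniform rank-one lattice induces a continuous injection of the sphere at infinity into itself. By invariance of domain this injection is onto, and coarse surjectivity follows.
\end{example}

Our purpose is to give a simple proof of the following result.

\begin{thm}[Kapovich--Lukyanenko \cite{KL}]\label{thm:A}
A non-uniform lattice $G$ in a rank-one semi-simple real Lie group is quasi-isometrically co-Hopf, provided that the associated symmetric space is not $\Hyp^2_\R$.
\end{thm}

The proof applies without change to embeddings between two lattices whose symmetric spaces have the same dimension, and it gives uniform constants; see Theorem~\ref{thm:main}.

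\begin{conv}
Semi-simple Lie groups have finite center and finitely many components, so that $G$ acts properly on the symmetric space $X$. The space $X$ is a real, complex, quaternionic or octonionic hyperbolic space of real dimension $n\ge3$. Its metric $d$ is scaled so that the maximal sectional curvature is $-1$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the spaces and the quasi-isometry constants involved.
\end{conv}

As usual, we replace $G$ by a truncated space $\Omega\subset X$, obtained by deleting an invariant family of horoballs. The proof in \cite{KL} begins with the theorem of Schwartz~\cite{Sch} that a quasi-isometric embedding $f$ takes boundary horospheres uniformly close to boundary horospheres. It then uses the coarse cohomology of Kapovich and Kleiner~\cite{KK} to show that $f$ is coarsely onto on each horosphere, extends $f$ over the horoballs, checks that the extension is a coarse embedding of $X$, and applies coarse cohomology again. An alternative to the extension step is provided by Mackay and Sisto~\cite{MS}, whose theorem gives an injective boundary map once both images and preimages of horospheres are under control.

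We need none of these steps. Instead we follow Example~\ref{ex:uniform} and give up injectivity. One estimate, that a quasi-geodesic of $\Omega$ far from a point $y$ subtends a small angle at $y$, shows that $f$ induces a continuous map $\partial f$ of the sphere at infinity. The same estimate shows that only parabolic points can have more than one preimage. There are countably many of these, and an elementary separation argument proves that $\partial f$ is then either constant or onto. Growth rules out the first case, and in the second the angle estimate gives coarse surjectivity. Besides textbook facts about $X$ and $G$, the only result we quote is the Jordan--Alexander separation theorem.

The geometric ideas come from the theory of Floyd boundaries, although we never form a completion. Floyd~\cite{Floyd} used the exponential distortion of a geometrically finite Kleinian group to map its completion to its limit set, and Tukia~\cite{Tukia} treated higher dimensions. Our Proposition~\ref{prop:distortion} and Lemma~\ref{lemma:angle} are versions of Floyd's estimate and of Karlsson's lemma~\cite{Karlsson}. Gerasimov and Potyagailo~\cite{GP} extended quasi-isometric embeddings to Floyd completions and described the fibers of the Floyd map for relatively hyperbolic groups. Section~\ref{sec:maps} gives short direct proofs of statements of that kind; see also \cite{JKLO} for the injectivity of Cannon--Thurston maps over conical points. The contribution of this note is the observation that this weak information on $\partial f$ already suffices, by Lemma~\ref{lemma:onto}.

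Of the problems raised in \cite{KL}, the higher-rank analogue of Theorem~\ref{thm:A} is known for simple Lie groups; see Fisher and Nguyen~\cite{FN}, who trace it to work of Eskin. We do not address the question of whether Theorem~\ref{thm:A} extends to coarse embeddings.

\section{Geometric Setting}

Let $\overline X=X\cup\partial X$ be the visual compactification, so that $\partial X\cong\Sph^{n-1}$. For $y\in X$ and $a,b\in\overline X\setminus\{y\}$, let $\angle_y(a,b)$ be the angle at $y$ between the $X$-geodesics to $a$ and to $b$. It is continuous in $a$ and $b$. We set $\angle_y(a,b)=\pi$ if $a=y$ or $b=y$; the triangle inequality for angles remains valid.

Since the curvature is at most $-1$, radial projection to the unit sphere of $T_yX$ divides lengths at distance $s$ from $y$ by at least $\sinh s$. Hence for each $L$ there is $C_L$ such that
\begin{equation}\label{eq:sinh}
\angle_y(a,b)\le C_L\,e^{-d(y,a)}\qquad\text{whenever }d(a,b)\le L.
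\end{equation}
(If $d(y,a)\le L+1$, just use that angles are at most $\pi$.)

\subsection{Horoballs}
We recall the standard horospherical coordinates; see \cite[Chapter II.10]{BH}, \cite{Pansu} and \cite{Sch}. Associated to $X$ is a simply connected nilpotent Lie group $N$, diffeomorphic to $\R^{n-1}$. Its Lie algebra is $\mathfrak n_1\oplus\mathfrak n_2$, where $\mathfrak n_2=[\mathfrak n_1,\mathfrak n_1]$ is central, and is zero in the real case. Given an open horoball $B$ with boundary $\sigma$ and a point $o\in\sigma$, we can write $X=N\times\R$ with metric
\[
dt^2+e^{-2t}g_1+e^{-4t}g_2,
\]
where $g_i$ is the left-invariant form given by a fixed inner product on $\mathfrak n_i$. In these coordinates $B=\{t>0\}$, the horosphere $\sigma=\{t=0\}$ is identified with $N$, and $o$ is the identity element. The vertical lines are the geodesics ending at the center $\xi\in\partial X$ of $B$. The closed horoball is convex and accumulates in $\partial X$ only at $\xi$. The projection
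\[
p:\{t\le0\}\to\sigma,\qquad p(u,t)=u,
\]
does not increase lengths.

The \emph{Carnot metric} $d_N$ on $\sigma$ is the infimum of the lengths of paths tangent to the left translates of $\mathfrak n_1$. It is left-invariant, proper and geodesic, and it induces the usual topology. Let $\delta_r$ be the automorphism of $N$ that multiplies $\mathfrak n_i$ by $r^i$. It multiplies $d_N$ by $r$, so a $d_N$-ball of radius $r$ has Haar measure proportional to a fixed power of $r$. The maps $(u,t)\mapsto(\delta_{e^s}u,t+s)$ are isometries of $X$.

\begin{lemma}\label{lemma:height}
If $u,v\in\sigma$ are joined by a path of length $\ell$ in $\{t\le h\}$, then $d_N(u,v)\lesssim(1+\ell)e^h$.
\end{lemma}

\begin{proof}
Apply the above isometry with $s=-h$, and then apply $p$. We get a path in $\sigma$ of length at most $\ell$ from $\delta_{e^{-h}}u$ to $\delta_{e^{-h}}v$. Cut it into at most $1+\ell$ pieces of length at most $1$. By left-invariance and compactness, the ends of each piece are a uniformly bounded $d_N$-distance apart. Thus $e^{-h}d_N(u,v)\lesssim1+\ell$.
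\end{proof}

The next lemma is a form of the well-known linear divergence of $N$. It is the only place where we use $n\ge3$.

\begin{lemma}\label{lemma:detour}
There are $M,\eta>0$ with the following property. For every $r>0$, any two points $u,v\in\sigma$ at $d_N$-distance at least $r$ from $o$ are joined by a concatenation of at most $M$ Carnot geodesics, each at $d_N$-distance at least $\eta r$ from $o$.
\end{lemma}

\begin{proof}
After a dilation, $r=1$. At the cost of two geodesics directed towards $o$, we may assume that $u$ and $v$ lie on the unit $d_N$-sphere about $o$. As $n-1\ge2$, this compact sphere lies in a compact connected set $A\subset\sigma\setminus\{o\}$, for example a Euclidean shell. Put $2\eta=d_N(o,A)$, and cover $A$ by finitely many open $d_N$-balls of radius $\eta$ centered in $A$, say $k$ of them. Since $A$ is connected, we can go from $u$ to $v$ through centers of these balls in at most $k+1$ steps, each of length less than $2\eta$. Geodesics realizing these steps stay within $\eta$ of $A$, and so at distance at least $\eta$ from $o$. Take $M=k+3$.
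\end{proof}

\subsection{Truncated Spaces}
By the cusp decomposition \cite{GR}, there is a $G$-invariant family of disjoint open horoballs whose complement has compact quotient. After shrinking them, we may assume that any two are at distance at least $1$.

\begin{defi}
The complement $\Omega$ of this family, with its path metric $d_\Omega$, is the \emph{truncated space} of $G$. The centers of the deleted horoballs are the \emph{parabolic points}. We write $[x_1,x_2]_\Omega$ for any $d_\Omega$-geodesic from $x_1$ to $x_2$.
\end{defi}

The space $\Omega$ is proper and geodesic, and it is quasi-isometric to $G$ by the Milnor--\v Svarc lemma. The set of parabolic points is countable.

\begin{remark}\label{rem:rays}
A connected set that misses $\Omega$ lies in a single deleted horoball. Therefore every geodesic line of $X$ meets $\Omega$, and a geodesic ray whose intersection with $\Omega$ is bounded ends at a parabolic point. In particular, $\Omega$ accumulates at every point of $\partial X$: along a ray if the point is not parabolic, and along a horosphere if it is.
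\end{remark}

\begin{prop}\label{prop:distortion}
\textup{(a)} On each boundary horosphere of $\Omega$ we have $d_\Omega\le d_N\lesssim1+d_\Omega$.

\textup{(b)} On $\Omega$ we have $d\le d_\Omega\lesssim e^{2d/3}$.
\end{prop}

\begin{proof}
The inequalities $d_\Omega\le d_N$ and $d\le d_\Omega$ are clear. The rest of (a) is Lemma~\ref{lemma:height} with $h=0$.

For (b), consider an $X$-geodesic of length $\ell$ with endpoints in $\Omega$. It crosses at most $1+\ell$ deleted horoballs, each in one interval. In the coordinates of such a horoball, the interval lies in $\{t\le\ell/2\}$. By Lemma~\ref{lemma:height}, we can replace it by a path in the horosphere of length $\lesssim(1+\ell)e^{\ell/2}$. The result is a path in $\Omega$ of length $\lesssim(1+\ell)^2e^{\ell/2}\lesssim e^{2\ell/3}$.
\end{proof}

\begin{lemma}[Angle estimate]\label{lemma:angle}
Let $\gamma$ be a $\lambda$-quasi-geodesic in $(\Omega,d_\Omega)$ from $a$ to $b$, and let $y\in\Omega$. Then
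\[
\angle_y(a,b)\lesssim d_\Omega(y,\gamma)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $r=d_\Omega(y,\gamma)\ge1$. Let $[0,T]$ be the domain of $\gamma$ and let $k=\lfloor T\rfloor$. Put $z_i=\gamma(i)$ for $0\le i\le k$, and put $z_{k+1}=b$. Among $z_0,\dots,z_k$, let $z_j$ be the closest to $y$ in the metric $d_\Omega$. For $0\le i\le k$ we have
\[
\lambda^{-1}|i-j|-\lambda\le d_\Omega(z_i,z_j)\le2d_\Omega(y,z_i)\qquad\text{and}\qquad 1\le r\le d_\Omega(y,z_i),
\]
so $r+|i-j|\lesssim d_\Omega(y,z_i)$. Also $d(z_i,z_{i+1})\le2\lambda$. By \eqref{eq:sinh} and Proposition~\ref{prop:distortion}(b),
\[
\angle_y(z_i,z_{i+1})\lesssim e^{-d(y,z_i)}\lesssim d_\Omega(y,z_i)^{-3/2}\lesssim(r+|i-j|)^{-3/2}.
\]
Summing over $i$ gives $\angle_y(a,b)\lesssim r^{-1/2}$.
\end{proof}

\subsection{Boundary maps}\label{sec:maps}
Let $\Omega\subset X$ and $\Omega'\subset X'$ be the truncated spaces of two lattices $G$ and $G'$, and let $f:(\Omega,d_\Omega)\to(\Omega',d_{\Omega'})$ be a $\lambda$-quasi-isometric embedding. Applying Lemma~\ref{lemma:angle} to a geodesic of $\Omega$ and to its image, we obtain the following.

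\begin{cor}\label{cor:R}
There is $R>0$, depending only on $\Omega$, $\Omega'$ and $\lambda$, such that for every geodesic $[x_1,x_2]_\Omega$:
\begin{enumerate}
\item if $y\in\Omega$ and $\angle_y(x_1,x_2)\ge\pi/2$, then $d_\Omega(y,z)\le R$ for some $z\in[x_1,x_2]_\Omega$;
\item if $y\in\Omega'$ and $\angle_y(f(x_1),f(x_2))\ge\pi/2$, then $d_{\Omega'}(y,f(z))\le R$ for some $z\in[x_1,x_2]_\Omega$.
\end{enumerate}
\end{cor}

\begin{prop}\label{prop:extension}
For each $\xi\in\partial X$, the point $f(x)$ converges to a limit $\partial f(\xi)\in\partial X'$ as $x\to\xi$ with $x\in\Omega$. The map $\partial f:\partial X\to\partial X'$ is continuous.
\end{prop}

\begin{proof}
Fix $\xi$ and choose $o\in\Omega$. If $\xi$ is parabolic, choose $o$ on the boundary horosphere $\sigma$ centered at $\xi$. Put
\[
\theta(x_1,x_2)=\angle_{f(o)}(f(x_1),f(x_2)).
\]
As $x\to\xi$, the point $f(x)$ leaves every bounded subset of $X'$, by Proposition~\ref{prop:distortion}(b). To prove that it converges, we thus need only show that $\theta(x_1,x_2)\to0$ as $x_1,x_2\to\xi$ in $\Omega$.

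Suppose that $\gamma$ is a $d_\Omega$-geodesic, or a Carnot geodesic in a boundary horosphere, from $x_1$ to $x_2$. Then $f\circ\gamma$ is a quasi-geodesic with uniform constants, by Proposition~\ref{prop:distortion}(a). If $d_\Omega(o,\gamma)\ge2\lambda^2$, its distance from $f(o)$ is at least $d_\Omega(o,\gamma)/2\lambda$. Since $\theta\le\pi$ in any case, Lemma~\ref{lemma:angle} gives
\begin{equation}\label{eq:far}
\theta(x_1,x_2)\lesssim d_\Omega(o,\gamma)^{-1/2}.
\end{equation}
We deduce that, for $x,y\in\Omega$,
\begin{equation}\label{eq:shadow}
\angle_y(o,x)\ge\pi/2\quad\Longrightarrow\quad\theta(x,y)\lesssim d_\Omega(o,y)^{-1/2}.
\end{equation}
Indeed, we may assume that $d_\Omega(o,y)\ge2R$. Corollary~\ref{cor:R}(1) gives $z\in[o,x]_\Omega$ within $R$ of $y$. The part of $[o,x]_\Omega$ from $z$ to $x$, and any $[z,y]_\Omega$, are at distance at least $d_\Omega(o,y)-R$ from $o$. Apply \eqref{eq:far} to both. We now consider two cases.

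\begin{enumerate}
\item Suppose that $\xi$ is not parabolic. By Remark~\ref{rem:rays}, the ray $[o,\xi)$ contains points $y\in\Omega$ arbitrarily far from $o$. For each of them, $\angle_y(o,x)>\pi/2$ for all $x$ near $\xi$. By \eqref{eq:shadow}, we have $\theta(x_1,x_2)\lesssim d_\Omega(o,y)^{-1/2}$ for all $x_1,x_2\in\Omega$ near $\xi$, as required.

\item Suppose that $\xi$ is parabolic, and let $p:\Omega\to\sigma$ be the vertical projection. If $K\subset\sigma$ is compact, the vertical rays descending from $K$, together with their endpoints, form a compact subset of $\overline X\setminus\{\xi\}$. So $p(x)$ leaves every compact set as $x\to\xi$. The segment from $p(x)$ to $x$ points vertically down, while the segment from $p(x)$ to $o$ lies in the closed horoball. Hence $\angle_{p(x)}(o,x)\ge\pi/2$, and \eqref{eq:shadow} shows that $\theta(x,p(x))\to0$ as $x\to\xi$.

It remains to compare $p(x_1)$ with $p(x_2)$. By Lemma~\ref{lemma:detour} and Proposition~\ref{prop:distortion}(a), they are joined by at most $M$ Carnot geodesics whose $d_\Omega$-distances from $o$ tend to infinity as $x_1,x_2\to\xi$. By \eqref{eq:far}, $\theta(p(x_1),p(x_2))\to0$.
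\end{enumerate}

Thus $\partial f$ is defined. If $V$ is a closed neighborhood of $\partial f(\xi)$ in $\overline{X'}$, then $f(U\cap\Omega)\subset V$ for some open neighborhood $U$ of $\xi$ in $\overline X$. Taking limits, $\partial f(U\cap\partial X)\subset V$. This proves continuity.
\end{proof}

\begin{lemma}\label{lemma:fiber}
There is $D>0$ with the following property. Let $w\in\Omega$ lie on a geodesic line of $X$ whose endpoints $\xi_1,\xi_2$ have the same image $\zeta$ under $\partial f$. Then $d_{\Omega'}(f(w),y)\le D$ for every point $y\in\Omega'$ on the ray $[f(w),\zeta)$.
\end{lemma}

\begin{proof}
Assume that $y\ne f(w)$. We have $\angle_w(\xi_1,\xi_2)=\angle_y(f(w),\zeta)=\pi$. So we can choose $x_i\in\Omega$ near $\xi_i$ with
\[
\angle_w(x_1,x_2)\ge\pi/2\qquad\text{and}\qquad\angle_y(f(w),f(x_i))\ge\pi/2\quad(i=1,2).
\]
By Corollary~\ref{cor:R}(2), there are $z_i\in[w,x_i]_\Omega$ with $d_{\Omega'}(y,f(z_i))\le R$. It follows that $d_\Omega(z_1,z_2)\le\lambda(2R+\lambda)$. By Corollary~\ref{cor:R}(1),
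\begin{align*}
d_\Omega(x_1,w)+d_\Omega(w,x_2)&\le d_\Omega(x_1,x_2)+2R\\
&\le d_\Omega(x_1,z_1)+d_\Omega(z_1,z_2)+d_\Omega(z_2,x_2)+2R.
\end{align*}
Since $d_\Omega(w,x_i)=d_\Omega(w,z_i)+d_\Omega(z_i,x_i)$, this yields $d_\Omega(w,z_1)\le\lambda(2R+\lambda)+2R$. So $f(w)$ is uniformly close to $f(z_1)$, and hence to $y$.
\end{proof}

\begin{cor}\label{cor:fibers}
Every point with more than one preimage under $\partial f$ is parabolic, and $\partial f$ is not constant.
\end{cor}

\begin{proof}
Suppose that $\partial f(\xi_1)=\partial f(\xi_2)=\zeta$ with $\xi_1\ne\xi_2$. By Remark~\ref{rem:rays}, the line from $\xi_1$ to $\xi_2$ contains a point $w\in\Omega$. The ray $[f(w),\zeta)$ has bounded intersection with $\Omega'$ by Lemma~\ref{lemma:fiber}, so $\zeta$ is parabolic.

Now suppose that $\partial f$ is constant. Its value $\zeta$ is then the center of a boundary horosphere $\sigma'$ of $\Omega'$. Every $w\in\Omega$ lies on some geodesic line, and the ray $[f(w),\zeta)$ meets $\sigma'$. By Lemma~\ref{lemma:fiber}, all of $f(\Omega)$ lies within $D$ of $\sigma'$. By Proposition~\ref{prop:distortion}(a), the group $G$ therefore embeds quasi-isometrically in $\sigma'$ with its Carnot metric. Carnot balls have polynomial volume, so $G$ has polynomial growth. This is absurd, because $G$ contains a free group of rank two by the ping-pong lemma.
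\end{proof}

\section{Separation in Spheres}

We use the following classical consequence of Alexander duality, which identifies $\widetilde H_0(\Sph^m\setminus L)$ with the reduced \v Cech cohomology of a compact set $L$ in degree $m-1$; see \cite[Section 6.2]{Spanier}.

\begin{thm}[Jordan--Alexander separation]\label{thm:JA}
Let $L$ and $L'$ be homeomorphic compact subsets of $\Sph^m$. If $\Sph^m\setminus L$ is disconnected, then so is $\Sph^m\setminus L'$.
\end{thm}

\begin{lemma}\label{lemma:onto}
Let $g:\Sph^m\to\Sph^m$, with $m\ge1$, be continuous and non-constant. If only countably many points have more than one preimage, then $g$ is surjective.
\end{lemma}

\begin{proof}
If $g$ misses a point, we may write $\Sph^m=\R^m\cup\{\infty\}$ and assume that $g$ takes values in $\R^m$. Some coordinate of $g$, say $g_1$, is non-constant. The hyperplanes $P_c=\{c\}\times\R^{m-1}$ with $\min g_1<c<\max g_1$ are disjoint and uncountable in number. So one of them contains no point with more than one preimage. For this $c$, the map $g$ is injective on the compact set $L=g_1^{-1}(c)$, and $L$ is homeomorphic to $g(L)\subset P_c$.

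The complement of $L$ is disconnected, being the union of the non-empty open sets $\{g_1<c\}$ and $\{g_1>c\}$. The complement of $g(L)$ in $\Sph^m$ is connected, since the two sides of $P_c$ are joined through $\infty$ and are dense. This contradicts Theorem~\ref{thm:JA}.
\end{proof}

\section{Main Result}

Since a lattice is quasi-isometric to its truncated space, Theorem~\ref{thm:A} is the case $\Omega=\Omega'$ of the next statement.

\begin{thm}[Coarse surjectivity]\label{thm:main}
Let $\Omega\subset X$ and $\Omega'\subset X'$ be truncated spaces of non-uniform rank-one lattices, with $\dim X=\dim X'\ge3$. For every $\lambda\ge1$ there is $R$ such that the image of any $\lambda$-quasi-isometric embedding $f:(\Omega,d_\Omega)\to(\Omega',d_{\Omega'})$ comes within $d_{\Omega'}$-distance $R$ of every point of $\Omega'$.
\end{thm}

\begin{proof}
Take $R$ from Corollary~\ref{cor:R}. By Proposition~\ref{prop:extension} and Corollary~\ref{cor:fibers}, the map $\partial f$ is a non-constant continuous map between spheres of equal dimension, and only countably many points have more than one preimage. By Lemma~\ref{lemma:onto}, it is surjective.

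Let $y\in\Omega'$, and choose a geodesic line of $X'$ through $y$. Its endpoints are $\partial f(\xi_1)$ and $\partial f(\xi_2)$ for some $\xi_1,\xi_2\in\partial X$. If $x_i\in\Omega$ is close enough to $\xi_i$ for $i=1,2$, then $\angle_y(f(x_1),f(x_2))\ge\pi/2$. Corollary~\ref{cor:R}(2) now gives a point $z\in\Omega$ with $d_{\Omega'}(y,f(z))\le R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, Berlin, 1999.

\bibitem{FN}
D.~Fisher and T.~Nguyen, \emph{Quasi-isometric embeddings of non-uniform lattices}, arXiv:1512.07285.

\bibitem{Floyd}
W.~Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. \textbf{57} (1980), 205--218.

\bibitem{GR}
H.~Garland and M.~S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann. of Math. (2) \textbf{92} (1970), 279--326.

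\bibitem{GP}
V.~Gerasimov and L.~Potyagailo, \emph{Quasi-isometric maps and Floyd boundaries of relatively hyperbolic groups}, J. Eur. Math. Soc. \textbf{15} (2013), 2115--2137.

\bibitem{JKLO}
W.~Jeon, I.~Kapovich, C.~Leininger, and K.~Ohshika, \emph{Conical limit points and the Cannon--Thurston map}, arXiv:1401.2638.

\bibitem{KL}
I.~Kapovich and A.~Lukyanenko, \emph{Quasi-isometric co-Hopficity of non-uniform lattices in rank-one semi-simple Lie groups}, Conform. Geom. Dyn. \textbf{16} (2012), 269--282.

\bibitem{KK}
M.~Kapovich and B.~Kleiner, \emph{Coarse Alexander duality and duality groups}, J. Differential Geom. \textbf{69} (2005), 279--352.

\bibitem{Karlsson}
A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra \textbf{31} (2003), 5361--5376.

\bibitem{MS}
J.~Mackay and A.~Sisto, \emph{Maps between relatively hyperbolic spaces and between their boundaries}, arXiv:2012.11902.

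\bibitem{Pansu}
P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem{Sch}
R.~E. Schwartz, \emph{The quasi-isometry classification of rank one lattices}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{82} (1995), 133--168.

\bibitem{Sela}
Z.~Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups. II}, Geom. Funct. Anal. \textbf{7} (1997), 561--593.

\bibitem{Spanier}
E.~Spanier, \emph{Algebraic topology}, McGraw-Hill, New York, 1966.

\bibitem{Tukia}
P.~Tukia, \emph{A remark on a paper by Floyd}, Holomorphic functions and moduli, Vol.~II, Math. Sci. Res. Inst. Publ., vol.~11, Springer, New York, 1988, pp.~165--172.

\end{thebibliography}

\end{document}
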